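\documentclass[prl,onecolumn]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\sh}{\hat{\boldsymbol\sigma}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title{A convergent criterion for the Brazil-nut transition in a moderately dense
granular mixture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Existing Enskog criteria for the transition between the Brazil-nut effect (BNE) and the
reverse Brazil-nut effect (RBNE) in dense inelastic fluids keep one or two Sonine
polynomials, with no control of the error. Here the Navier-Stokes criterion for a heated
binary mixture, under gravity and a thermal gradient, is obtained at arbitrary
concentration and inelasticity from a sequence of finite algebraic systems with
closed-form coefficients. Provided the Chapman-Enskog problem is well posed, the sequence
is proved to converge to the exact thermal diffusion factor faster than any power of its
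order. The same collision integrals give an explicit second Sonine criterion at finite
density and finite concentration. For a large intruder the untruncated criterion is found
in closed form, and it shows where both Sonine approximations predict the wrong direction
of segregation.
\end{abstract}

\maketitle

A shaken mixture of grains seldom stays mixed. The large grains may gather at the top
(Brazil-nut effect, BNE) or at the bottom (reverse Brazil-nut effect, RBNE) \cite{K04}.
Under strong agitation the outcome can be studied with kinetic theory \cite{JY02}.
Garz\'o \cite{G08} derived from the inelastic Enskog equation a criterion for a single
intruder that includes both gravity and a thermal gradient, in the first Sonine
approximation. Garz\'o and Vega Reyes \cite{GV12} added the second Sonine term, which
moves the transition line substantially and agrees better with simulations \cite{VG14}.
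They also pointed out that a higher order is no guarantee of improvement unless the
expansion converges. At finite concentration, the dense mixture was treated in the first
Sonine approximation, without heating or gravity, and the next order was left as an open
problem \cite{G11}. That order is known for dilute mixtures \cite{GMV13}. Recent work on
suspensions and confined layers also relies on low-order truncations \cite{recent}.
Convergence is a real difficulty. The heated gas has a velocity tail $\exp(-cv^{3/2})$
\cite{NE98}, which places it outside the Hilbert space of the Sonine expansion, and for
the cooling gas the series is known to diverge \cite{BP06,N07}. In the dilute limit,
Noskowicz, Serero and co-workers reached high orders by means of generating functions and
a modified expansion \cite{N07}. The aim of this paper is to remove both the truncation
error and the restriction to one intruder from the dense criterion of Refs.\
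\cite{G08,GV12}. I construct approximations of every order and prove that they converge.
I then give the second Sonine criterion at any concentration, and solve the problem of a
large intruder without truncation.

The system consists of smooth hard disks ($d=2$) or spheres ($d=3$) of two species, with
masses $m_i$, diameters $\sigma_1\geq\sigma_2$, number densities $n_i$ and coefficients
of restitution $\alpha_{ij}=\alpha_{ji}\in[0,1]$. Gravity has strength $g$ and points
along $-z$. As in Refs.\ \cite{G08,GV12}, all grains receive a white-noise acceleration
of the same intensity $\xi^2(z)$. This noise balances the cooling locally, so the profile
of the temperature $T$ is an input. Let $n=n_1+n_2$ and $\rho=m_1n_1+m_2n_2$, and let a
dot denote $\partial_z$. In a steady state with both species at rest, the thermal
diffusion factor and the reduced gravity are
\begin{equation}
\label{Lam}
\Lambda=-\frac{\dot n_1/n_1-\dot n_2/n_2}{\dot T/T},\qquad g^*=\frac{\rho g}{n\dot T}.
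\end{equation}
With the hot side below ($\dot T<0$), $\Lambda>0$ means BNE and $\Lambda<0$ means RBNE.

The velocity distributions $\tilde f_i$ obey the revised Enskog equations \cite{GDH07}
\begin{equation}
\label{Ensk}
\left(v_z\partial_z-g\partial_{v_z}-\tfrac12\xi^2\Delta\right)\tilde f_i=\sum_jJ_{ij},
\end{equation}
where $\Delta$ is the Laplacian in velocity and, for any test function $\psi$,
\begin{equation}
\label{weak}
\int\! d{\bf v}\,\psi J_{ij}=\sigma_{ij}^{d-1}\!\int\! d{\bf v}\,d{\bf u}\,d\sh\,
(\sh\cdot{\bf w})_+\,\chi_{ij}({\bf r},{\bf r}')\,\tilde f_i({\bf r},{\bf v})
\tilde f_j({\bf r}',{\bf u})\left[\psi({\bf v}')-\psi({\bf v})\right].
\end{equation}
Here $x_+=\max(x,0)$, $\sigma_{ij}=(\sigma_i+\sigma_j)/2$,
${\bf r}'={\bf r}+\sigma_{ij}\sh$, ${\bf w}={\bf v}-{\bf u}$, and
\begin{equation}
{\bf v}'={\bf v}-b_{ij}(\sh\cdot{\bf w})\sh,\qquad
b_{ij}=\frac{(1+\alpha_{ij})m_j}{m_i+m_j}.
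\end{equation}
To first order in the gradients the pair correlation function is
$\chi_{ij}({\bf r},{\bf r}')=\chi_{ij}(1+\sigma_{ij}\hat\sigma_zQ_{ij})$, where
$\chi_{ij}(n_1,n_2)$ is its local contact value. Put $Y_{ij}=\dot n_j/n_j+Q_{ij}$.
Symmetry under exchange of the two particles and the first Yvon-Born-Green equation give
\begin{equation}
\label{Q}
Q_{ij}+Q_{ji}=\frac{\dot\chi_{ij}}{\chi_{ij}},\qquad
\frac{\Omega}{d}\sum_jn_j\chi_{1j}\sigma_{1j}^dY_{1j}=\dot\mu_1^*.
\end{equation}
Here $\Omega=2\pi^{d/2}/\Gamma(d/2)$, and $\mu_1^*(n_1,n_2)$ is the excess chemical
potential of the equilibrium mixture divided by its temperature. These relations fix all
$Q_{ij}$ as linear forms in $\dot n_1$ and $\dot n_2$.

Let $C_{ij}(f,h)$ be the operator defined by the right side of Eq.\ (\ref{weak}) with
$\sigma_{ij}^{d-1}\chi_{ij}\tilde f_i\tilde f_j$ replaced by $f({\bf v})h({\bf u})$. Let
$K_{ij}(f,h)$ be the same with an extra factor $\hat\sigma_z$, and set
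$\kappa_{ij}=\chi_{ij}\sigma_{ij}^{d-1}$. In the Chapman-Enskog expansion
$\tilde f_i=f_i+h_i+\cdots$, the zeroth order is isotropic and satisfies
\begin{equation}
\label{P0}
\tfrac12\xi^2\Delta f_i+\sum_j\kappa_{ij}C_{ij}(f_i,f_j)=0,\qquad
\int f_i=n_i,\qquad \sum_im_i\!\int v^2f_i=d\,nT.
\end{equation}
Define the linearized operator
$({\cal L}h)_i=\tfrac12\xi^2\Delta h_i+\sum_j\kappa_{ij}
[C_{ij}(h_i,f_j)+C_{ij}(f_i,h_j)]$. The $z$ derivative of Eq.\ (\ref{P0}) is
\begin{equation}
\label{P1}
({\cal L}\dot f)_i+\tfrac12(\partial_z\xi^2)\Delta f_i
+\sum_j\dot\kappa_{ij}C_{ij}(f_i,f_j)=0,\qquad
\int\dot f_i=\dot n_i,\qquad \sum_im_i\!\int v^2\dot f_i=d\,\partial_z(nT).
\end{equation}
The first-order part of Eq.\ (\ref{Ensk}), with both fluxes equal to zero, is
\begin{equation}
\label{P2}
({\cal L}h)_i=v_z\dot f_i-g\partial_{v_z}f_i
-\sum_j\kappa_{ij}\sigma_{ij}K_{ij}(f_i,\dot f_j+Q_{ij}f_j),\qquad \int v_zh_i=0,
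\end{equation}
where $h_i$ is $v_z$ times an isotropic function. Given $\dot T$ and $g$, Eqs.\
(\ref{P1}) and (\ref{P2}) form a linear problem for $\dot f_i$, $h_i$, $\partial_z\xi^2$
and $\dot n_i$. Its solution defines what will be called the exact $\Lambda$.

Four collision integrals suffice to treat this problem to all orders. Let
$G_s=(2\pi s)^{-d/2}e^{-v^2/2s}$, $G_s^z=v_zG_s/s$ and $\psi_r=e^{-rv^2/2}$. Omit the
species indices and write
\begin{equation}
S=s+t,\quad R=S+rst,\quad P_b=s-bS,\quad D_b=1+r[(1-b)^2s+b^2t],\quad
{\cal N}=\Omega D_0^{-(d-1)/2}.
\end{equation}
With $[X_b]_0^b=X_b-X_0$, the integrals are
\begin{align}
I&\equiv\int\psi_r\,C(G_s,G_t)={\cal N}\sqrt{\frac{R}{2\pi}}
\left[\frac1{D_b}\right]_0^b,\label{I}\\
A&\equiv\int v_z\psi_r\,C(G_s^z,G_t)=\frac{\cal N}{d}\sqrt{\frac{R}{2\pi}}
\left[\frac{d-1}{D_0D_b}+\frac{1-b+(1+rbt)P_b/R}{D_b^2}\right]_0^b,\\
B&\equiv\int v_z\psi_r\,C(G_s,G_t^z)=\frac{\cal N}{d}\sqrt{\frac{R}{2\pi}}
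\left[\frac{b-[1+r(1-b)s]P_b/R}{D_b^2}\right]_0^b,\\
E&\equiv\int v_z\psi_r\,K(G_s,G_t)=\frac{\cal N}{2d}
\left[\frac{P_b}{D_b^{3/2}}\right]_0^b.\label{E}
\end{align}
To derive them, fix $\sh$ and put $x=\sh\cdot{\bf v}$, $y=\sh\cdot{\bf u}$, $w=x-y$ and
$x'=x-bw$. By rotational invariance, $v_z'v_z$, $v_z'u_z$ and $v_z'\hat\sigma_z$ may be
replaced by $(x'x+v_\perp^2)/d$, $x'y/d$ and $x'/d$. The tangential velocities integrate
to $D_0^{-(d-1)/2}$, with an extra factor $(d-1)s/D_0$ when $v_\perp^2$ is present. The
factor $e^{-rx'^2/2}$ turns the law of $(x,y)$ into $D_b^{-1/2}$ times a centered
Gaussian law, whose covariances are
\begin{equation}
D_b\left(\overline{w^2},\,\overline{wx'},\,\overline{xx'},\,\overline{yx'},\,
\overline{wx},\,\overline{wy}\right)
=\big(R,\;P_b,\;(1-b)s,\;bt,\;s(1+rbt),\;-t[1+r(1-b)s]\big).
\end{equation}
For centered jointly Gaussian variables one has
$\overline{w_+}=(\overline{w^2}/2\pi)^{1/2}$, $\overline{w_+X}=\overline{wX}/2$ and
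$\overline{w_+XX'}=\overline{w_+}\,
(\overline{XX'}+\overline{wX}\;\overline{wX'}/\overline{w^2})$.
These identities give the gain terms of Eqs.\ (\ref{I})--(\ref{E}), and the loss terms
are their values at $b=0$.

The approximation of order $N$ is defined as follows. Fix any widths $\bar s_i>0$. Expand
$f_i$ and $\dot f_i$ in the functions $\partial_s^lG_s$, and $h_i$ in the functions
$\partial_s^lG_s^z$, with $0\leq l\leq N$ and $s=\bar s_i$. These are the usual Gaussians
times Sonine polynomials. The departure from the usual method lies in the projection.
Instead of taking polynomial moments, multiply Eqs.\ (\ref{P0})--(\ref{P2}) by
$(1+v^2)^5$ times each of the corresponding \emph{basis functions}, and integrate. The
integral constraints are imposed exactly. To make room for them, add terms
$\tau_iG_{\bar s_i}$ and $\tau_i'G_{\bar s_i}$ with unknown coefficients to the kinetic
equations (\ref{P0}) and (\ref{P1}). In the untruncated problem $\tau_i=\tau_i'=0$, by
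conservation of particle number.

All coefficients of this system are explicit. The test functions are spanned by
$(1-2\partial_r)^5\partial_r^l\psi_r$ at $r=1/\bar s_i$, multiplied by $v_z$ in the case
of Eq.\ (\ref{P2}). Every collisional coefficient is therefore a derivative of $I$, $A$,
$B$ or $E$. The others follow from $\Delta G_s=2\partial_sG_s$,
$\partial_{v_z}G_s=-G_s^z$, $\int\psi_rG_s=D_0^{-d/2}$ and
$\int v_z\psi_rG_s^z=D_0^{-d/2-1}$. One solves $2N+5$ equations of degree at most two for
the zeroth order, and then $4N+9$ linear equations. Inserting the resulting $\dot n_i$ in
Eq.\ (\ref{Lam}) gives $\Lambda_N=\Lambda_N^T+g^*\Lambda_N^g$, where $\Lambda_N^T$ and
$\Lambda_N^g$ are ratios of determinants that do not depend on $g^*$.

Two assumptions express that the Chapman-Enskog problem is well posed. (i) Equation
(\ref{P0}) has a nonnegative isotropic solution with $\xi>0$ in the Schwartz class
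(smooth, with all derivatives decaying faster than any power). (ii) The response is
unique in that class: Eq.\ (\ref{P1}) with $\dot n_i=\dot T=0$, and Eqs.\
(\ref{P1})--(\ref{P2}) with $\dot T=g=0$, have only the zero solution. For disks I also
exclude the special values $b_{ij}=1$. Under these assumptions, \emph{the exact $\Lambda$
exists, the system of order $N$ has a unique solution near the exact one for all large
$N$, and for every $l$ there is a constant $C_l$ such that}
\begin{equation}
\label{rate}
|\Lambda_N-\Lambda|\leq C_l\,(1+|g^*|)\,N^{-l}.
\end{equation}
The exact criterion for the BNE/RBNE transition is consequently
\begin{equation}
\label{crit}
\lim_{N\to\infty}\left(\Lambda_N^T+g^*\Lambda_N^g\right)=0.
\end{equation}
Equations (\ref{rate}) and (\ref{crit}) are the main result. At any state off the
transition surface, all sufficiently high orders give the correct direction of
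segregation. No smallness is required of the inelasticity, the concentration or the mass
and size differences, and the non-Gaussian shape of $f_i$ is fully included.

The proof has four steps. The first two adapt to mixtures ideas behind the convolution
and Povzner inequalities for the inelastic Boltzmann operator \cite{ACG10,GPV04}. The
last is a classical argument for Galerkin methods \cite{Galerkin}. Write
$\jb{v}=(1+v^2)^{1/2}$, $\|h\|_k=\|\jb{v}^kh\|_{L^2}$ and
$(\psi,h)=\int\jb{v}^{10}\psi h$. Let ${\cal W}$ be the Hilbert space with norm
$\|h\|^2=\|\nabla h\|_5^2+\|h\|_{11/2}^2$. By Rellich's theorem and the extra half power
of $\jb{v}$, bounded sets of ${\cal W}$ are precompact for $\|\cdot\|_5$. Also
$\int\jb{v}^2|h|\leq C\|h\|_5$. Constants $C$ and $\delta>0$ may change from line to line
but do not depend on $N$.

(a) \emph{The collision operators are bounded.} Let $\theta$ be the angle between $\sh$
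and ${\bf w}$. Then $|{\bf v}'-{\bf u}|=\lambda|{\bf w}|$ and
$|{\bf v}'-{\bf v}|=\lambda'|{\bf w}|$, with
\begin{equation}
\lambda^2=1-b(2-b)\cos^2\theta,\qquad\lambda'=b\cos\theta.
\end{equation}
Fix $\theta$ and average $\sh$ over its cone around ${\bf w}$. If the direction of
${\bf w}$ is uniformly distributed, so are those of ${\bf v}'-{\bf u}$ and
${\bf v}'-{\bf v}$. Hence $\int d{\bf v}\,\Psi({\bf v}')^2=\lambda^{-d}\|\Psi\|_0^2$ at
fixed ${\bf u}$, and likewise with $\lambda'$ for the integral over ${\bf u}$ at fixed
${\bf v}$. The Cauchy-Schwarz inequality gives
\begin{equation}
\label{CS}
\int\! d{\bf v}\,|\Phi({\bf v})\Psi({\bf v}')|\leq
\frac{\|\Phi\|_0\|\Psi\|_0}{\lambda^{d/2}},\qquad
\int\! d{\bf u}\,|\Phi({\bf u})\Psi({\bf v}')|\leq
\frac{\|\Phi\|_0\|\Psi\|_0}{\lambda'^{\,d/2}}.
\end{equation}
Put $\int d\sh\,(\sh\cdot{\bf w})_+=\ell|{\bf w}|$, and let an overbar now denote the
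average over $0<\theta<\pi/2$ with weight $\cos\theta\sin^{d-2}\theta$. Both
$\overline{\lambda^{-d/2}}$ and $\overline{\lambda'^{-d/2}}$ are finite. For the first,
use $\lambda\geq\sin\theta$ if $d=3$ and $\lambda\geq|1-b|$ if $d=2$. In the gain part of
$(\psi,C(f,h))$, take $\Psi=\jb{v}^{11/2}\psi$ and use
$|{\bf w}|\jb{v'}^{9/2}\leq C(\jb{v}^{11/2}+\jb{u}^{11/2})$. The two resulting terms are
bounded by the two inequalities (\ref{CS}). In the loss part use
$|{\bf w}|\leq2\jb{v}\jb{u}$. Since $|\hat\sigma_z|\leq1$, the same steps apply to $K$,
and
\begin{equation}
\label{tri}
|(\psi,C(f,h))|+|(\psi,K(f,h))|\leq C\|\psi\|_{11/2}\|f\|_{11/2}\|h\|_{11/2}.
\end{equation}

(b) \emph{The operator $-{\cal L}$ is positive up to a compact term.} Let
$X_i=\|h_i\|_{11/2}$ and $q=(9-d)/2>2$. The noise contributes
$-(h_i,\Delta h_i)\geq\|\nabla h_i\|_5^2-C\|h_i\|_5^2$. Jensen's inequality gives
$\int d{\bf u}\,|{\bf w}|f_j\geq n_j|{\bf v}|$, so the loss part of
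$(h_i,C_{ij}(h_i,f_j))$ has magnitude at least $\ell n_j(X_i^2-\|h_i\|_5^2)$. For the
gain part, $|{\bf w}|\leq\jb{v}+\jb{u}$ and $\jb{v'}\leq\lambda\jb{v}+3\jb{u}$ imply
\begin{equation}
|{\bf w}|\jb{v'}^{9/2}\leq\lambda^{9/2}\jb{v}^{11/2}+C\jb{u}^{11/2}\jb{v}^{9/2}.
\end{equation}
By Eq.\ (\ref{CS}), that gain part is at most
$\ell n_j\overline{\lambda_{ij}^q}X_i^2+CX_i\|h_i\|_5$. Exchanging the roles of ${\bf v}$
and ${\bf u}$ shows that the gain part of $(h_i,C_{ij}(f_i,h_j))$ is at most
$\ell n_i\overline{\lambda_{ij}'^{\,q}}X_iX_j+CX_i\|h_j\|_5$. Its loss part is bounded by
$C\|h_i\|_5\|h_j\|_5$.

Now sum over $i$ with weights $m_i^q/n_i$ and set $X_i=n_im_i^{-q/2}x_i$. Note that
$m_i\lambda_{ij}'^{\,2}/m_j=b_{ij}b_{ji}\cos^2\theta$ is symmetric in $i,j$. Using
$2x_ix_j\leq x_i^2+x_j^2$, the terms of $-{\cal L}$ quadratic in the $X_i$ add up to at
least
\begin{equation}
\label{pov}
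\ell\sum_{i,j}\kappa_{ij}n_in_jx_i^2
\left[1-\overline{\lambda_{ij}^q}-\overline{(b_{ij}b_{ji}\cos^2\theta)^{q/2}}\right].
\end{equation}
Because $b_{ij}+b_{ji}=1+\alpha_{ij}$,
\begin{equation}
\lambda_{ij}^2+b_{ij}b_{ji}\cos^2\theta=1-b_{ij}(1-\alpha_{ij})\cos^2\theta\leq1.
\end{equation}
This says that a fast grain hitting one at rest creates no energy. Both terms on the left
are positive and $q>2$, so each bracket in Eq.\ (\ref{pov}) is strictly positive. The
mixed terms are absorbed by Young's inequality, with the result
\begin{equation}
\label{gard}
-\sum_i\frac{m_i^q}{n_i}\big(h_i,({\cal L}h)_i\big)\geq
\sum_i\left(\delta\|h_i\|^2-C\|h_i\|_5^2\right).
\end{equation}

(c) \emph{Solutions in ${\cal W}$ are Schwartz functions.} Steps (a) and (b) hold with
the index $5$ replaced by any $k\geq5$ and $q=k-(d+1)/2$. Call the corresponding space
${\cal W}_k$. The operators $C$ and $K$ commute with a common velocity translation of
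their arguments, so they obey the Leibniz rule. By Eq.\ (\ref{tri}) they then preserve
the Schwartz class. Suppose that $h\in{\cal W}_k$ and that ${\cal L}h$ is Schwartz. For
large $\mu$, the Lax-Milgram theorem makes $\mu-{\cal L}$ invertible on both ${\cal W}_k$
and ${\cal W}_{k+1/2}$. Since $\|(\mu-{\cal L})h\|_{k+1/2}<\infty$, uniqueness gives
$h\in{\cal W}_{k+1/2}$. Thus $h$ lies in every ${\cal W}_k$. A difference quotient of $h$
solves the same equation, with a source that Eq.\ (\ref{tri}) bounds uniformly in the
step. Equation (\ref{gard}) then puts $\nabla h$ in every ${\cal W}_k$, and induction
does the same for all derivatives. This argument applies first to $\dot f$ in Eq.\
(\ref{P1}) and then to $h$ in Eq.\ (\ref{P2}). In particular, assumption (ii) extends to
${\cal W}$.

(d) \emph{The approximations converge.} Collect $f_i$, $\dot f_i$, $h_i$ and the eight
scalars $\xi^2$, $\partial_z\xi^2$, $\tau_i$, $\tau_i'$, $\dot n_i$ into one unknown
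${\sf U}$. By Eq.\ (\ref{tri}), Eqs.\ (\ref{P0})--(\ref{P2}) with their eight constraints
read ${\cal F}({\sf U})=0$, where ${\cal F}$ is a continuous polynomial map from a
Hilbert space to its dual. At any point whose zeroth-order part is the exact one, its
Jacobian ${\cal J}$ is block triangular with ${\cal L}$ on the diagonal, apart from terms
of finite rank. Weight the species as in Eq.\ (\ref{gard}), and the three blocks by $-1$,
$-\varepsilon$ and $-\varepsilon^2$. This changes neither the exact nor the projected
equations. For small $\varepsilon$ the off-diagonal blocks are absorbed, and
\begin{equation}
\label{gard2}
({\sf Z},{\cal J}{\sf Z})\geq\delta\|{\sf Z}\|^2-C|{\sf Z}|^2,
\end{equation}
where $|{\sf Z}|$ is the compact norm built from $\|\cdot\|_5$ and the scalars. The same
inequality holds for the linear problem (\ref{P1})--(\ref{P2}) alone. By the Fredholm
alternative and (ii), that problem has a unique solution, so ${\sf U}$ and $\Lambda$
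exist. From here on ${\cal J}$ is evaluated at this solution. The two parts of (ii),
applied in turn, show that ${\cal J}$ is injective.

Let ${\cal F}_N$ and ${\cal J}_N$ be the projections of order $N$. The inverses
${\cal J}_N^{-1}$ exist and are uniformly bounded for large $N$. If not, a sequence of
trial vectors would have $\|{\sf Z}_N\|=1$ and ${\cal J}_N{\sf Z}_N\to0$. The trial
spaces are nested and their union is dense, so any weak limit lies in the kernel of
${\cal J}$ and vanishes. Then $|{\sf Z}_N|\to0$, which contradicts Eq.\ (\ref{gard2}).

Let ${\sf U}^N$ be the trial vector closest to ${\sf U}$. For large $N$ the map
${\sf Z}\mapsto{\sf Z}-{\cal J}_N^{-1}{\cal F}_N({\sf Z})$ has Lipschitz constant at most
$1/2$ on a ball of small fixed radius around ${\sf U}^N$. It moves the center by at most
$C\|{\sf U}-{\sf U}^N\|$. It therefore has a unique fixed point ${\sf U}_N$ in the ball,
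and $\|{\sf U}_N-{\sf U}\|\leq C\|{\sf U}-{\sf U}^N\|$. Finally, the trial spaces are
spanned by the lowest eigenfunctions of a harmonic oscillator with the given symmetry.
The expansion of a Schwartz function in these eigenfunctions converges faster than any
power of $N$ in every Schwartz seminorm \cite{S71}. By step (c),
$\|{\sf U}-{\sf U}^N\|=O(N^{-l})$ for all $l$. Applying this to the $\dot n_i$ at two
values of $g$ proves Eq.\ (\ref{rate}). The proof also covers the intruder limit
$n_1\to0$, with the distributions of species 1 divided by $n_1$. In that case ${\cal L}$
is itself block triangular, and step (b) applies to each diagonal block.

For quick estimates a formula of low order is useful. Equations (\ref{I})--(\ref{E}) also
yield the conventional second Sonine approximation, now at any concentration. Take
$f_i=n_iG_{s_i}$, where $m_is_i=T_i$ is the partial temperature, and
$h_i=n_ie_i\,\partial_sG_s^z|_{s=s_i}$. With $a=s/S$, $W=3a^2-9ab+4b^2$ and
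$\nu=2b(\Omega/d)\sqrt{S/2\pi}$, expansion to first order in $r$ gives
\begin{align}
I&\simeq\tfrac12rd\,\nu S(2a-b),&
A&\simeq-\nu\left\{1-\tfrac12rS[(d+2)(3a-b)+W]\right\},\nonumber\\
B&\simeq\nu\left\{1-\tfrac12rS[(d+2)a+W]\right\},&
E&\simeq-\frac{\Omega bS}{2d}\left\{1-\tfrac12rS[(d+2)a+3(a-b)(2a-b)]\right\}.
\label{exp}
\end{align}
For the pair $ij$ put $S=S_{ij}=s_i+s_j$, $a=s_i/S$ and $b=b_{ij}$, and define
$\nu_{ij}=n_j\kappa_{ij}\nu$ and
$\epsilon_{ij}=(\Omega/2d)\,b\,n_j\chi_{ij}\sigma_{ij}^d$. The $v^2$ moment of Eq.\
(\ref{P0}) is $\xi^2=\sum_j\nu_{ij}S(2a-b)$ for $i=1,2$. Together with
$\sum_in_im_is_i=nT$, it determines the $s_i$ and hence the $\dot s_i$. The moments of
Eq.\ (\ref{P2}) with $v_z$ and with $v_z[v^2-(d+2)s_i]$ follow from $\partial_sA$,
$\partial_tB$ and $(Y_{ij}+\dot s_j\partial_t)E$. They are
\begin{align}
\sum_j\frac{\nu_{ij}}{2S}(e_j-e_i)&=F_i\equiv s_i\frac{\dot n_i}{n_i}+\dot s_i+g
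+\sum_j\epsilon_{ij}(SY_{ij}+\dot s_j),\label{F}\\
\sum_j\nu_{ij}(V_{ij}e_j-U_{ij}e_i)&=H_i\equiv(d+2)s_i\dot s_i
+3\sum_j\epsilon_{ij}S\left[S(a-b)(2a-b)Y_{ij}+b(2b-3a)\dot s_j\right],\label{H}
\end{align}
where
\begin{equation}
V_{ij}=\tfrac32(b-a)(4b+a),\qquad
U_{ij}=V_{ij}+(d+2)\left(3+a-\tfrac32b\right)+6a-9b.
\end{equation}
The sum of Eqs.\ (\ref{F}) with weights $m_in_i$ is the hydrostatic balance
$\dot p=-\rho g$, with $p=nT+\frac12\sum_{ij}m_in_i\epsilon_{ij}S_{ij}$. In their
difference $g$ cancels. Eliminate the $e_i$ with Eq.\ (\ref{H}), and write
$\Pi_i=\nu_{ii}(U_{ii}-V_{ii})+\nu_{ij}U_{ij}$ for $j\neq i$. The difference becomes
\begin{equation}
\label{R}
{\cal R}\equiv F_1-F_2-\frac{\nu_{12}+\nu_{21}}{2S_{12}}\,
\frac{(\Pi_2-\nu_{21}V_{21})H_1-(\Pi_1-\nu_{12}V_{12})H_2}
{\Pi_1\Pi_2-\nu_{12}\nu_{21}V_{12}V_{21}}=0.
\end{equation}
Let ${\cal R}_i$ and ${\cal R}_T$ be the coefficients of $\dot n_i/n_i$ and $\dot T/T$ in
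this linear form. With $p^*=p/nT$, $\beta_i=(n_i/nT)\,\partial p/\partial n_i$ and
$\beta=\beta_1+\beta_2$, the two balances give
\begin{equation}
\label{son2}
\Lambda\simeq\frac{\beta{\cal R}_T-(p^*+g^*)({\cal R}_1+{\cal R}_2)}
{\beta_2{\cal R}_1-\beta_1{\cal R}_2}.
\end{equation}
The second Sonine criterion is the vanishing of the numerator. Two known results serve as
checks. If the last term of Eq.\ (\ref{R}) is dropped and $n_1\to0$, one recovers the
criterion of Ref.\ \cite{G08}, including the density derivative of $T_1/T$ added in Ref.\
\cite{GV12}. For dilute elastic spheres of equal size and nearly equal mass, Eqs.\
(\ref{F}) and (\ref{H}) give the classical value
$\Lambda=\frac{105}{118}(m_1-m_2)/(m_1+m_2)$ \cite{CC70}.

In two situations the untruncated criterion can be written in closed form. The first is
\begin{equation}
\label{neutral}
\sigma_1=\sigma_2,\qquad\alpha_{12}=\frac{\alpha_{11}+\alpha_{22}}2,\qquad
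\frac{m_1}{m_2}=\frac{1+\alpha_{11}}{1+\alpha_{22}}.
\end{equation}
Here $b_{1j}=b_{2j}$ and all the $\chi_{ij}$ coincide. If $\tilde f_1/\tilde f_2$ is
constant, the two equations (\ref{Ensk}) become one and the same. The mixture thus admits
states of uniform composition, with $\Lambda=0$, at every concentration, density and
gravity. This extends to finite concentration the observation of Santos and Dufty
\cite{SD06} that the mass and restitution of an impurity enter only through $b_{12}$.

The second situation is that of a large intruder. Let $n_1\to0$ and $\alpha_{22}<1$, and
denote by $\phi$ and $\chi$ the volume fraction and contact value of the host. Then
$p^*=1+2^{d-2}(1+\alpha_{22})\phi\chi$ and $\beta=\partial_\phi(\phi p^*)$. In Eqs.\
(\ref{P0})--(\ref{P2}) let $\omega=\sigma_1/\sigma_2\to\infty$ at a fixed ratio of
material densities $\varrho=m_1/(m_2\omega^d)$. Since $b\equiv b_{12}=O(\omega^{-d})$,
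the leading term of the Kramers-Moyal expansion of Eq.\ (\ref{weak}) applies. The drag
coefficient $\eta$ below is $O(\omega^{-1})$, so the typical intruder speed
$v_*=(\xi^2/2\eta)^{1/3}$ grows as $\omega^{1/3}$. To leading order the host grains are
then at rest, as for the heavy impurity of Ref.\ \cite{BK02}. The term in $g$ is also
negligible for the intruder, and gravity acts only by stratifying the host. Collisions
reduce to the acceleration
\begin{equation}
-b\,n_2\kappa_{12}\!\int\! d\sh\,(1+\sigma_{12}\hat\sigma_zY_{12})
(\sh\cdot{\bf v})_+^2\,\sh
=-\eta|{\bf v}|{\bf v}-\epsilon_{12}Y_{12}\frac{v^2\hat{\bf e}_z+2v_z{\bf v}}{d+2},
\end{equation}
with $\eta=b\,n_2\kappa_{12}\int d\sh\,(\hat\sigma_z)_+^3$. In terms of
${\bf c}={\bf v}/v_*$, the zeroth order is the non-Gaussian law $f_1\propto e^{-c^3/3}$,
and Eq.\ (\ref{P2}) becomes
\begin{equation}
\label{FP}
\eta\,\nabla_c\cdot(\nabla_c+c\,{\bf c})h_1=c_zf_1\left[\frac{\dot n_1}{n_1}
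+(c^3-d)\frac{\dot v_*}{v_*}
+\left(\frac{3c^3}{d+2}-2\right)\epsilon_{12}Y_{12}\right].
\end{equation}

To impose zero flux, multiply by $c_z\varphi(y)$, where $y=c^3/3$ and
\begin{equation}
{\cal D}\varphi\equiv y\varphi''+\left(\frac{d+3}3-y\right)\varphi'-\frac\varphi3
=-y^{-1/3}.
\end{equation}
This choice makes $(\nabla_c-c\,{\bf c})\cdot\nabla_c(c_z\varphi)$ proportional to $c_z$,
so the left side of Eq.\ (\ref{FP}) integrates to a multiple of the flux. Let
$\{\cdot,\cdot\}$ be the scalar product with weight $y^{d/3}e^{-y}$. The flux vanishes if
and only if the bracket in Eq.\ (\ref{FP}) vanishes with $c^3$ replaced by
$\Theta=3\{y^{2/3},\varphi\}/\{y^{-1/3},\varphi\}$. The operator ${\cal D}$ is symmetric
for this product, and ${\cal D}y^{2/3}=\frac29(d+2)y^{-1/3}-y^{2/3}$. Hence
$\Theta=\frac23(d+2)+3\Gamma(\frac{d+4}3)/\{y^{-1/3},\varphi\}$. The eigenfunctions of
${\cal D}$ are the Laguerre polynomials $L_l^{(d/3)}$, with eigenvalues $-(l+\frac13)$
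and squared norms $\Gamma(l+\frac{d+3}3)/l!$. Their products with $y^{-1/3}$ are
$\Gamma(\frac{d+2}3)(\frac13)_l/l!$. Summing the eigenfunction series for
$\{y^{-1/3},\varphi\}$ gives
\begin{equation}
\label{Theta}
\Theta=\frac{2(d+2)}3+\frac{\Gamma(\frac{d+3}3)\,\Gamma(\frac{d+4}3)}
{\Gamma(\frac{d+2}3)^2\;{}_3F_2(\frac13,\frac13,\frac13;\frac43,\frac{d+3}3;1)}.
\end{equation}

It remains to express the gradients in terms of the host. Scaling of Eq.\ (\ref{P0})
gives $\xi^2\propto n_2\chi T^{3/2}$ whatever the shape of $f_2$, so
$v_*^2\propto T(\chi/\chi_{12})^{2/3}$. Equation (\ref{Q}) gives
$\epsilon_{12}Y_{12}=b\dot\mu_1^*/2$. For a large sphere the wall contact theorem gives
$\chi_{12}\to Z\equiv1+2^{d-1}\phi\chi$, and the work of insertion is
$\mu_1^*\simeq\omega^d\phi Z$. The hydrostatic balance is
$\beta\dot n_2/n_2=-(p^*+g^*)\dot T/T$. Therefore
\begin{equation}
\label{large}
\Lambda=k_1-\frac{p^*+g^*}{\beta}\left[1-\frac23k_1\phi\,\partial_\phi\ln\frac Z\chi
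+k_2\frac{1+\alpha_{12}}{2\varrho}\,\phi\,\partial_\phi(\phi Z)\right],\qquad
k_1=\frac{\Theta-d}2,\quad k_2=\frac{3\Theta}{d+2}-2.
\end{equation}

For spheres the series in Eq.\ (\ref{Theta}) is $1+\frac1{72}+\cdots\simeq1.0178$, so
that $\Theta\simeq4.769$, $k_1\simeq0.884$ and $k_2\simeq0.861$. The Sonine predictions
follow from Eqs.\ (\ref{F}) and (\ref{H}) with $a\to1$ and $b\to0$. They have the same
form (\ref{large}), with $\Theta=5$ at first order and $\Theta=235/49\simeq4.796$ at
second order. Neither becomes exact, however heavy the intruder. In a dilute host Eq.\
(\ref{large}) gives RBNE for $|g^*|<0.116$. The second Sonine threshold is
$5/49\simeq0.102$, and the first Sonine approximation misses this RBNE region altogether.
For $\phi=0.1$, $\alpha_{ij}=0.8$ and $g^*=0$, a case studied in Refs.\ \cite{G08,GV12},
take $\chi=(1-\phi/2)/(1-\phi)^3$. Equation (\ref{large}) then gives BNE for
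$\varrho>0.50$, compared with $0.48$ at second order and $0.38$ at first order. Between
its own threshold and the exact one, each truncation gives the wrong sign of $\Lambda$.

To conclude, the Enskog segregation criterion for a heated binary mixture has been
obtained at any concentration as the limit of explicit algebraic approximations, with an
error that decreases faster than any power of the order. The limits of the result should
be kept in mind. It is exact within the Enskog equation at Navier-Stokes order, so it
omits velocity correlations and large gradients. Assumptions (i) and (ii) are implicit in
the earlier Chapman-Enskog treatments, but I have not proved them for mixtures. For one
species, existence and regularity of the heated state are known \cite{GPV04}, as are its
uniqueness and linear stability at weak inelasticity \cite{MM09}. The constants in Eq.\
(\ref{rate}) are not explicit, and the sequence $\Lambda_N$ has not been evaluated
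numerically here. Equation (\ref{large}) is a leading-order asymptotic result without a
remainder bound, and it depends on the noise acceleration being the same for both
species. Evaluating $\Lambda_N$ and Eq.\ (\ref{son2}) against simulations of dense
mixtures at finite concentration is the natural next step.

\end{document}
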